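\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\XX}{\mathbf{X}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\Pic}{Pic}
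\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Lefschetz theorems for Lang-N\'eron groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $B\subset\bP^n_k$ be a smooth projective variety over a perfect field, and let $A$ be an abelian variety over its function field. We prove that specialisation to any hyperplane section in a dense Zariski open set is bijective on Lang-N\'eron groups if $\dim B\geq3$, and injective with torsion-free cokernel if $\dim B=2$. The characteristic is not inverted, and the reduction of $A$ is arbitrary. Over a finite field we obtain bijectivity, when $\dim B\geq 3$, for a proportion tending to $1$ of the smooth hypersurface sections of large degree. We also prove a Noether-Lefschetz theorem for surfaces in their given embedding; in characteristic $0$ the plane is the only exception.
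\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be a field of exponential characteristic $p$, and let $B\subset \bP^n_k$ be a smooth projective geometrically connected variety of dimension $d\geq2$, with function field $K$. To an abelian variety $A$ over $K$ one attaches its trace $C=\Tr_{K/k}A$ and its \emph{Lang-N\'eron group}
\[\LN(A,K/k)=A(K)/C(k),\]
which is finitely generated \cite{Conrad}.

Consider a smooth hypersurface section $h$ of $B$, with function field $E$, at whose generic point $A$ has good reduction $A_h$. Put $C_h=\Tr_{E/k}A_h$. Specialisation gives a homomorphism $\varphi_0\colon C\to C_h$ and a morphism of exact sequences
\begin{equation}\label{sp}
\begin{gathered}
\xymatrix{
0\ar[r]&C(k)\ar[r]\ar[d]^{\varphi_0(k)}&A(K)\ar[r]\ar[d]^{\varphi}&\LN(A,K/k)\ar[r]\ar[d]^{\psi}&0\\
0\ar[r]&C_h(k)\ar[r]&A_h(E)\ar[r]&\LN(A_h,E/k)\ar[r]&0.
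}
\end{gathered}
\end{equation}
Kahn and Liu \cite[Theorem 1.1]{KL} proved that, for a general hyperplane section, $\varphi_0$ is a $p$-isogeny and the three vertical kernels are finite $p$-groups. We show that these kernels vanish and, more substantially, that so do the cokernels.

\begin{thm}\label{main}
There is a dense open subset $\cU$ of the dual projective space $\cP$ such that, for every $H\in\cU(k)$, the section $h=B\cap H$ is smooth, $A$ has good reduction at $h$, and
\begin{enumerate}[label={\rm(\alph*)}]
\item $\varphi_0$ is a radicial isogeny, and $\varphi$ and $\psi$ are injective;
\item if $k$ is perfect, the cokernels of $\varphi$ and $\psi$ are torsion-free;
\item if $k$ is perfect and $d\geq3$, then $\varphi$ and $\psi$ are bijective.
\end{enumerate}
If $k$ is imperfect, {\rm(b)} and {\rm(c)} hold after inverting $p$.
\end{thm}

Over a finite field $\cU$ may have no rational point, and it is suggested in \cite{KL} that hypersurfaces of higher degree should be used instead. Say that a property holds for \emph{almost all} $h$ if, among the forms of degree $e$ over $\bF_q$ which cut out a smooth divisor $h$ on $B$, the proportion for which it holds tends to $1$ as $e\to\infty$.

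\begin{thm}\label{finite}
Let $k=\bF_q$. For almost all $h$, the abelian variety $A$ has good reduction at $h$ and assertion {\rm(a)} holds. If $d\geq3$, then $\varphi$ and $\psi$ are bijective for almost all $h$.
\end{thm}

For surfaces, bijectivity takes the form of a Noether-Lefschetz theorem.

\begin{thm}\label{surface}
Let $k$ be perfect and not algebraic over a finite field, and let $d=2$. Assume that some hyperplane section of $B_{\bar k}$ has an ordinary double point. Then the $H\in\cU(k)$ for which $\varphi$ and $\psi$ are bijective are Zariski dense in $\cP$. If $k$ is uncountable, they include the very general $H$.
\end{thm}

In characteristic $0$ the hypothesis on $B$ holds unless $B$ is a plane (\cite{Ein}, \cite[XVII]{SGA7}). In any characteristic it holds after a Veronese embedding of degree $\geq 2$. The examples of \S\ref{remarks} show the limits of these statements. In characteristic $p>1$, the map $\varphi_0$ can fail to be an isomorphism for every $H$, and (c) is false for imperfect fields. Theorem \ref{surface} is false for the plane, for the Fermat surface of degree $p+1$, and over $\overline{\bF}_p$. We do not classify the exceptional surfaces in positive characteristic.

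Several related results are known. Over $\bC$, Fakhruddin \cite{Fakh} proved bijectivity for very general complete intersection curves of large degree, for abelian schemes over a base with boundary of codimension $\geq2$. His arguments essentially yield Theorem \ref{main} in characteristic $0$, and we claim no novelty for that case. Graber and Starr \cite{GS} proved bijectivity for certain very general subvarieties of the base over uncountable algebraically closed fields; see also \cite{Qu}. Keller \cite{Keller} studied the specialisation of ranks from surfaces to curves over infinite finitely generated fields, using \cite{Ambrosi}. None of these results applies to $\bF_q$ or $\overline{\bF}_p$, or gives a Zariski open set in positive characteristic. Injectivity on general linear curve sections was proved by R\"ossler \cite[Appendix B]{Rossler} for traceless $A$; his proof and our proof of (a) follow N\'eron's classical argument. For analogues concerning class groups, see \cite{RS,Ji}.

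The main difficulty is the equality of ranks in positive characteristic. Weak Lefschetz extends the $\ell$-adic class of a point of $A_h(E)$, but without the Tate conjecture this does not extend the point. We pass to $p$-adic cohomology by counting dimensions, and we extend the point to a formal neighbourhood of a curve by Drinfeld's rigidity argument \cite[\S1.1]{KatzST}. A theorem of Hironaka and Matsumura then makes it algebraic. The idea of deforming divisors by means of their $p$-adic classes comes from Morrow's crystalline variational Tate theorem \cite{Morrow}. That theorem concerns smooth projective families, whereas we have to cross the locus of bad reduction. The outcome is Proposition \ref{rank}, which is used in all three proofs. Over finite fields we verify its hypothesis by Poonen's sieve \cite{Poonen} and a second moment estimate.

\section{Auxiliary results}
Throughout, $\ell$ is a prime different from $p$. We freely use the fact that a rational section of an abelian scheme over a regular integral base is a section \cite[\S8.4, Corollary 6]{BLR}. The first lemma reduces everything to an algebraically closed field.

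\begin{lem}\label{descent}
Suppose that, over $\bar k$, the map $\varphi$ is injective and $\varphi_0$ is a radicial isogeny. Then assertion {\rm(a)} holds over $k$. If moreover $\Coker\varphi$ is torsion-free (resp.\ zero) over $\bar k$, then so are $\Coker\varphi$ and $\Coker\psi$ over $k$, after inverting $p$ if $k$ is imperfect.
\end{lem}

\begin{proof}
Over a perfect field a radicial isogeny is bijective on points, so $\varphi$ and $\psi$ have the same kernel and cokernel by \eqref{sp}. Traces commute with extension of $k$, and Lang-N\'eron groups inject under it \cite[Theorem 6.8 and proof of Lemma 7.3]{Conrad}. This gives (a). If $k$ is perfect, taking Galois invariants shows that $\Coker\varphi$ injects into the cokernel over $\bar k$. Finally, passing to the perfect closure of $k$ does not change \eqref{sp} once $p$ is inverted.
\end{proof}

Next come two lemmas of Bertini type.

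\begin{lem}\label{unibranch}
Let $k=\bar k$, let $W$ be a normal variety of positive dimension, and let $W\to\bP^n$ be finite. The inverse image of a general linear space of codimension $\dim W-1$ is a unibranch curve.
\end{lem}

\begin{proof}
The incidence variety is smooth over $W$, hence normal. Its generic fibre over the Grassmannian is therefore a normal curve, so it is geometrically unibranch. Thus the geometric generic fibre is the target of a finite universal homeomorphism from a smooth curve, and this spreads out.
\end{proof}

Over $\bF_q$, the proportion of forms of degree $e$ for which $h$ is smooth has a positive limit \cite[Theorem 1.1]{Poonen}. Hence events whose probability among all forms tends to $0$ can be neglected. Also, a random form of degree $e$ is uniformly distributed on any finite subscheme of degree at most $e$ \cite[Lemma 2.1]{Poonen}.

\begin{lem}\label{nopoint}
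Let $k=\bar k$, let $U\subset B$ be dense and open, and let $D\to U$ be finite surjective of degree $>1$, with $D$ integral. For a general hyperplane section $h$, the point $\Spec E\to U$ does not lift to $D$. If $k=\overline{\bF}_q$ and $B$ is defined over $\bF_q$, the same holds for almost all $h$.
\end{lem}

\begin{proof}
We may shrink $U$. If $p>1$ and $K\subset k(D)^p$, we may thus assume that $D\to U$ factors through the absolute Frobenius of $U$. A lift would then make $E$ perfect, which it is not.

Otherwise there is a dense smooth open subset $D^\circ\subset D$ on which the differential of $D\to\bP^n$ is nowhere zero. The scheme $D_h=D\times_Bh$ is irreducible for general $h$ \cite[Th\'eor\`eme 6.3]{Jou}, and for almost all $h$ \cite[Theorem 1.6]{CP}. We claim that it also has a smooth point. For hyperplanes, the pairs $(y,H)$ with $y\in D^\circ$ a smooth point of $D_h$ form a dense open subset of the incidence variety, which dominates $\cP$. Over $\bF_q$, let $x$ be a closed point lying under $D^\circ$. The $1$-jet of the form at $x$ produces a smooth point above $x$ with probability at least $q^{-\deg x}/2$. Any finite number of these events are independent for large $e$, and $\sum_xq^{-\deg x}$ diverges. This proves the claim.

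Thus $D_h$ is irreducible and generically reduced. So $D\times_U\Spec E$ is the spectrum of a field, whose degree over $E$ is at least $[k(D):K]>1$.
\end{proof}

We shall use the following two theorems, in which $k=\bar k$.

\begin{thm}[Deligne; {\cite[Corollary A.5]{KatzAff}}]\label{deligne}
Let $\sV$ be a lisse $\bQ_\ell$-sheaf on a dense open subset $U$ of $B$. For a general hyperplane $H$, the map $H^i(U,\sV)\to H^i(U\cap H,\sV)$ is bijective for $i<d-1$ and injective for $i=d-1$.
\end{thm}

\begin{thm}[Hironaka-Matsumura; {\cite[(2.7), (3.3)]{HM}}]\label{HM}
Let $W\to\bP^d$ be finite and surjective, with $W$ normal and integral. The inverse image of a line is connected, and every meromorphic function on the formal completion of $W$ along it is a rational function on $W$.
\end{thm}

The assertion on meromorphic functions descends at once to any field of definition.

The last lemma compares three cohomology theories. Let $p>1$, and let $V$ be a smooth connected quasi-projective $\bF_p$-scheme. Let
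\[M_\ell(V)\subset H^2(V_{\overline{\bF}_p},\bQ_\ell),\qquad M_p(V)\subset H^2_{\rm rig}(V/\bQ_p)\]
be the generalised eigenspaces of the Frobenius $F$ for the eigenvalue $p$. We write $*$ for either $\ell$ or $p$. Put $\Lambda(V)=(\varprojlim_\nu H^2_{\rm fppf}(V,\mu_{p^\nu}))\otimes\bQ$. As $\Pic V$ is finitely generated \cite{KahnCl}, Kummer theory gives an exact sequence
\begin{equation}\label{kummer}
0\to\Pic(V)\otimes\bQ_p\to\Lambda(V)\to T_p\Br(V)\otimes\bQ\to0 .
\end{equation}

\begin{lem}\label{comparison}
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dim M_\ell(V)=\dim M_p(V)$.
\item The first Chern class $\Pic(V)\otimes\bQ_*\to M_*(V)$ is injective.
\item For $V_1\subset V$ dense and open, $M_p(V)^{F=p}\to M_p(V_1)^{F=p}$ is surjective.
\item There is an injection $\lambda\colon M_p(V)^{F=p}\to\Lambda(V)$ which is functorial in $V$ and compatible with first Chern classes.
\end{enumerate}
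\end{lem}

\begin{proof}
Suppose first that $V$ is projective. Then (i) follows from \cite{KM}, also for the invariants under a finite group of automorphisms. The group $\Pic^0(V)$ is finite, so the Hodge index theorem gives (ii) and shows that the image has an $F$-stable complement. There is a natural isomorphism $\lambda$ as in (iv) by \cite[II.5]{Illusie}; see also \cite{Morrow}.

For arbitrary $V$, the group $H^2$ with supports in $V-V_1$ is spanned geometrically by classes of divisors, and $H^3$ with supports has weights $\geq3$. (In rigid cohomology, see \cite{Berthelot,Chiarellotto,Petrequin}.) Hence $M_*(V_1)$ is the quotient of $M_*(V)$ by the classes of the divisors contained in $V-V_1$. In particular, the cokernel $\overline M_*(V)$ of the map in (ii) is unchanged by shrinking $V$.

By \cite[Theorem 5.13]{dJ}, there is an alteration $\rho\colon W\to V$ which is invariant under a finite group $G$, such that $\bF_p(W)^G/\bF_p(V)$ is radicial and $W$ has a smooth projective $G$-equivariant compactification $\overline W$. Dividing by the boundary divisors, we obtain for $W$ assertion (i) for $G$-invariants, assertion (ii) with an $F$-stable complement, and a map $\lambda$. This map is injective by \eqref{kummer}, since $\Br(\overline W)\subset\Br(W)$.

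Let $\mathcal E$ be the space of $G$-invariant $\bQ$-divisors on $W$ whose image in $V$ has codimension $\geq2$. By the negativity lemma \cite[Lemma 3.39]{KoMo}, an element of $\mathcal E$ is determined by its degrees on the complete curves contracted by $\rho$. Hence
\[(\Pic(W)\otimes\bQ)^G=(\Pic(V)\otimes\bQ)\oplus\mathcal E.\]
We have $\overline M_*(V)=\overline M_*(W)^G$, because after shrinking $V$ the map $\rho$ is a Galois \'etale cover followed by a finite radicial map. We also have $T_p\Br(V)\otimes\bQ=(T_p\Br(W)\otimes\bQ)^G$. Indeed, $\rho$ is finite and flat outside a subset of codimension $2$ of $V$, whose removal does not change $\Br(V)$ \cite{Ces}, and the norm provides an inverse up to $\deg\rho$. Therefore
\[M_*(W)^G=M_*(V)\oplus(\mathcal E\otimes\bQ_*),\qquad \Lambda(W)^G=\Lambda(V)\oplus(\mathcal E\otimes\bQ_p).\]
This gives (i) and (ii) for $V$, again with an $F$-stable complement, and (iii) follows. In both decompositions the first summand consists of the classes of degree $0$ on all contracted curves. The map $\lambda$ for $W$ is $G$-equivariant and preserves degrees, so it restricts to a map $\lambda$ for $V$.

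Finally, let $V'\to V$ be a morphism. Choose an alteration $W''\to V'$ with a smooth projective compactification which maps compatibly to the compactified alterations chosen for $V$ and $V'$. The two composites to be compared agree in $\Lambda(W'')$, by functoriality in the projective case. The map $\Lambda(V')\to\Lambda(W'')$ is injective by \eqref{kummer} and a norm argument. This proves functoriality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}
Until \S\ref{end}, the field $k$ is algebraically closed and $h$ is a smooth hypersurface section of any degree. An index $h$ denotes restriction over $h$.

\subsection{Admissible sections}\label{setup}
Write $A$ as a quotient of the Jacobian of a smooth projective curve of genus $\geq2$ over $K$ \cite[Theorem 10.1]{Milne}. Let $K'/K$ be a finite Galois extension, and let $\pi\colon B'\to B$ be the normalisation of $B$ in $K'$. We choose $K'$ so that the curve has a $K'$-point and has semi-stable reduction at all points of codimension $1$ of $B'$. Let $J$ be its Jacobian over $K'$.

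Choose a dense affine open subset $j\colon U\hookrightarrow B$ such that $U'=\pi^{-1}(U)$ is \'etale over $U$, the curve has good reduction over $U'$, and $A$ extends to an abelian scheme $\sA$ over $U$. Let $\Delta$ be the reduced divisor $B-U$. By spreading out minimal regular models, we find a closed subset $Z\subset\Delta$ of codimension $\geq2$ in $B$ with the following properties, where $S=\pi^{-1}(B-Z)$.
\begin{itemize}
\item The schemes $S$, $\Delta-Z$ and $\Delta'=(S-U')_{\rm red}$ are smooth.
\item The curve extends to a projective semi-stable curve $g\colon X\to S$, smooth over $U'$, with a section $\varepsilon$ and with $X$ smooth over $k$.
\item \'Etale locally on $\Delta'$, the curve $X_{\Delta'}$ is a union of flat families of geometrically integral curves.
\end{itemize}
Then $\sG=\Pic^0_{X/S}$ is a semi-abelian scheme \cite[\S9.4, Theorem 1]{BLR}. The Weil restriction $A'=R_{K'/K}J$ extends to an abelian scheme $\sA'$ over $U$, and $A$ is an isogeny factor of $A'$. Put $\sV=T_\ell\sA'\otimes\bQ_\ell$.

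We call $h$ \emph{admissible} if some linear space of codimension $d-2$ cuts on $h$ a smooth curve $Y$, disjoint from $Z$ and transversal to $\Delta$, such that $Y'=\pi^{-1}(Y)_{\rm red}$ is unibranch. By Bertini's theorem and Lemma \ref{unibranch}, a general hyperplane section is admissible.

The set $Y$ is cut out on $B$ by $d-1$ forms of equal degree. Adding two general forms, we see that it is the inverse image of a line under a finite map $B\to\bP^d$. So Theorem \ref{HM} applies to its inverse image in any normal finite cover of $B$. In particular $Y'$ is irreducible, and the \'etale cover $U'_h\to U_h$ is connected.

\subsection{The map $\varphi$ is injective}
Let $r$ be a prime, possibly equal to $p$. The group $A(K)/r$ is finite, since $C(k)$ is divisible. Choose representatives $\tau_i$ for it, one of them being $0$. The scheme
\[D_r=\coprod_i\,[r]^{-1}(\tau_i)\]
is finite and flat over $U$. We say that $h$ is \emph{$r$-general} if it meets $U$, the map $\varphi$ is injective on $A(K)[r]$, and every lift of $\Spec E\to U$ to $D_r$ comes from a section of $D_r\to U$.

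The reduced irreducible components of $D_r$ of degree $1$ are sections. Applying Lemma \ref{nopoint} to the others, we see that \emph{for each fixed $r$, general hyperplane sections are $r$-general, and so are almost all $h$ over a finite field}.

If $h$ is $r$-general, then $A(K)[r]\to A_h(E)[r]$ is bijective and $A(K)/r\to A_h(E)/r$ is injective. It follows that
\begin{equation}\label{rgen}
\Ker\varphi\text{ is $r$-divisible, and }\Coker\varphi\text{ has no $r$-torsion.}
\end{equation}

\begin{prop}\label{inj}
Suppose that $h$ is $\ell$-general, and also $p$-general if $p>1$. Then $\varphi$ is injective and $\varphi_0$ is a radicial isogeny.
\end{prop}

\begin{proof}
Specialisation is always injective on prime-to-$p$ torsion, so $\Ker\varphi$ is torsion-free. Its intersection with $C(k)$ is the group of $k$-points of $\Ker\varphi_0$. A closed subgroup of an abelian variety with no non-zero torsion point has no non-zero point. So $\Ker\varphi_0$ is infinitesimal, and $\Ker\varphi$ embeds in $\LN(A,K/k)$. Being finitely generated, torsion-free and $\ell$-divisible, $\Ker\varphi$ vanishes.

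By \eqref{rgen}, the map $\varphi$ is now bijective on $\ell$-primary torsion. The two torsion groups have coranks $2\dim C$ and $2\dim C_h$, so $\varphi_0$ is an isogeny.
\end{proof}

\subsection{$\Coker\varphi$ is torsion-free}
In view of \eqref{rgen}, it remains to treat all large primes at once.

\begin{prop}\label{large}
An admissible section is $r$-general for every prime $r\neq p$ with $r>[K':K]$.
\end{prop}

\begin{proof}
Let $U''\to U'$ be the smallest connected Galois cover which splits the \'etale cover $D_r\times_UU'$, and let $B''$ be the normalisation of $B'$ in $U''$. As $A$ is semi-stable at the generic points of $\Delta'$, the inertia groups there act unipotently on $A[r]$. They therefore act on the fibres of $D_r$ through $r$-groups. By Abhyankar's lemma, over the strict henselisation of $S$ at a point $y\in Y'\cap\Delta'$, the cover $B''$ is a disjoint union of covers $z^{r^a}=t$, where $t$ is an equation of $\Delta'$.

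Since $Y$ is transversal to $\Delta$, the order of $t$ on the unique branch of $Y'$ at $y$ lies between $1$ and $[K':K]$. This order is prime to $r$, so $z^{r^a}-t$ stays irreducible on the branch. Thus the inverse image of $Y$ in $B''$ is unibranch. It is connected, hence irreducible, and so $U''_h$ is connected. As $U''$ dominates every component of $D_r$, these components stay connected over $U_h$. This implies the assertion.
\end{proof}

\subsection{$\Coker\varphi$ is torsion}
Let $h$ be admissible. Let $k_1\subset k$ be a finitely generated subfield over which $h$, $Y$ and all the data of \S\ref{setup} are defined. Then $\Gal(\bar k_1/k_1)$ acts on
\[\Theta_h=\Coker\bigl(H^1(U,\sV)\to H^1(U_h,\sV)\bigr).\]

\begin{prop}\label{rank}
Suppose that $H^i(U,\sV)\to H^i(U_h,\sV)$ is bijective for $i=0$ and injective for $i=1$, and that no non-zero vector of $\Theta_h$ has a finite Galois orbit. Then $\Coker\varphi$ is a torsion group.
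\end{prop}

The hypothesis is unaffected by enlarging $k_1$. The proof in positive characteristic rests on the next lemma, in which all schemes and function fields are taken over $k_1$.

\begin{lem}\label{formal}
Let $p>1$, and let $(P_\nu)\in\varprojlim_\nu H^1_{\rm fppf}(S,\sG[p^\nu])$. Suppose that its restriction to the generic point $\eta$ of $Y'$ is the Kummer class of a point of $\sG(\eta)$. Then there is an integer $m\geq1$ such that $mP_\nu$ maps to $0$ in $H^1(K',J)$ for all $\nu$.
\end{lem}

\begin{proof}
Let $Q_\nu$ be the $\sG$-torsor induced by $P_\nu$. These form a tower
\[\cdots\to Q_2\to Q_1\to Q_0=\sG\]
whose maps are equivariant for $[p]\colon\sG\to\sG$. The map $Q_\nu\to Q_0$ is a torsor under the quasi-affine group scheme $\sG[p^\nu]$, so $Q_\nu$ is a smooth separated $S$-scheme. By hypothesis, some point of $Q_0(\eta)$ lifts to every $Q_\nu(\eta)$. The sets of lifts are finite, so there is a compatible system of points $x_\nu\in Q_\nu(\eta)$.

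\emph{Extension to $Y'$.} We claim that the \'etale sheaf $\eta_*\sG_\eta/\sG$ on $Y'$ is killed by an integer $m\geq 1$. On the normalisation $\widetilde Y$ of $Y'$, the scheme $\sG$ is the identity component of the N\'eron model of $\sG_\eta$ \cite[\S7.4, Proposition 3]{BLR}. So the analogous sheaf on $\widetilde Y$ is killed by the product of the orders of the component groups. Since $Y'$ is geometrically unibranch, $\widetilde Y\to Y'$ is a finite universal homeomorphism, and some power $F^a$ of the Frobenius of $\widetilde Y$ factors through it. Write $[p^a]$ as the $a$-th Frobenius of $\sG$ followed by the $a$-th Verschiebung. We see that $p^a$ times any local section over $\widetilde Y$ descends to $Y'$. This proves the claim.

Replace $(P_\nu)$ by $(mP_\nu)$, and the $x_\nu$ by their images. The torsors $Q_\nu$ are \'etale locally trivial, so now $x_\nu\in Q_\nu(Y')$.

\emph{Extension to the formal completion.} Let $Y'_s$ be the $s$-th infinitesimal neighbourhood of $Y'$ in $S$. A local section of $\sG$ over $Y'_s$ which vanishes on $Y'$ is killed by $p^s$, since such sections form an $s$-fold extension of coherent sheaves. By smoothness, $x_{\nu+s}$ lifts locally to $Y'_s$. The image of such a lift in $Q_\nu$ is independent of the lift, so these images glue to a point of $Q_\nu(Y'_s)$. For the same reason these points are compatible as $s$ varies. We obtain a section $\hat x_\nu$ of $Q_\nu$ over the formal completion $\widehat S$ of $S$ along $Y'$.

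\emph{Algebraisation.} Let $u$ be an element of the local ring of $Q_\nu$ at $x_\nu(\eta)$. Near any point of $x_\nu(Y')$, it is a quotient of regular functions whose denominator does not vanish at $x_\nu(\eta)$. As $\widehat S$ is regular, $\hat x_\nu^*u$ is a meromorphic function on $\widehat S$. It belongs to $K'$ by Theorem \ref{HM}. The resulting homomorphism from the local ring to $K'$ is a point of $Q_\nu(K')$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Since $A$ is an isogeny factor of $A'$, it suffices to treat $A'$. So let $\sigma\in\sA'(U_h)=\sG(U'_h)$; we must show that a multiple of $\sigma$ comes from $\sG(U')$. We may assume that $\sigma$ is defined over $k_1$. Let $L_\sigma$ be the corresponding line bundle on $X_{U'_h}$, trivialised along $\varepsilon$. The Leray spectral sequence gives
\begin{equation}\label{leray}
\Ker\bigl(\varepsilon^*\colon H^2(X_{U'},\bQ_\ell(1))\to H^2(U',\bQ_\ell(1))\bigr)\simeq H^1(U,\sV)\oplus H^0(U',\bQ_\ell),
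\end{equation}
and similarly over $h$. Up to sign, $c_1(L_\sigma)$ corresponds to the Kummer class of $\sigma$.

\smallskip
\emph{Characteristic $0$} (compare \cite[\S2]{Fakh}). Embed $\bar k_1$ in $\bC$. It is enough to argue over $\bC$, since a point defined over $\bC$ can be specialised to $\bar k_1$. The image of $c_1(L_\sigma)$ in $\Theta_h$ is Galois invariant, hence zero. So its Betti class is the restriction of a class $c\in\Ker\varepsilon^*\subset H^2(X_{U'}(\bC),\bQ(1))$. Restriction is an injective morphism of mixed Hodge structures on $\Ker\varepsilon^*$, so $c$ is a Hodge class. By the Lefschetz $(1,1)$ theorem on a smooth compactification, a multiple of $c$ is the class of a line bundle.

Thus $m\sigma-\tau|_h$ has trivial Kummer class for some $m\geq1$ and $\tau\in\sG(U')$. A multiple of this point then lies in the trace of $A'_h$. The trace of $A'$ maps onto that of $A'_h$, because their rational Tate modules are $H^0(U,\sV)$ and $H^0(U_h,\sV)$. This settles characteristic $0$.

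\smallskip
\emph{Characteristic $p>1$.} Spread everything out, including $\sigma$, over a smooth affine $\bF_p$-scheme $T$ with function field $k_1$. Let $\XX$, $\UU$ and $\HH$ be the models of $X$, $U'$ and $U'_h$; they are smooth and connected over $\bF_p$. For $V=\UU$ or $\HH$, put
\[N_*(V)=\Ker\bigl(\varepsilon^*\colon M_*(\XX_V)\to M_*(V)\bigr).\]
By Lemma \ref{comparison}, the dimension of $N_*(V)$ does not depend on $*$, and the divisor classes in it form a subspace isomorphic to $(\sG(V)\oplus\bZ)\otimes\bQ_*$. We proceed in three steps.

\smallskip
\emph{Step 1: the map $N_\ell(\UU)\to N_\ell(\HH)$ is bijective.} Shrink $T$ so that the higher direct images on $T$ of $T_\ell\sG\otimes\bQ_\ell$, from $\UU$ and from $\HH$, are lisse. Compare the exact sequences of low degree of the two Leray spectral sequences over $T_{\overline{\bF}_p}$. The hypothesis shows that
\[H^1(\UU_{\overline{\bF}_p},T_\ell\sG\otimes\bQ_\ell)\to H^1(\HH_{\overline{\bF}_p},T_\ell\sG\otimes\bQ_\ell)\]
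is injective, and that its cokernel embeds in $H^0(T_{\overline{\bF}_p},\Theta_h)$. Frobenius has no non-zero fixed vector in the latter space, since $\Theta_h$ has no Galois invariants. The map is thus bijective on generalised fixed spaces. We conclude by the analogue of \eqref{leray} for $\UU$ and $\HH$.

In particular $\dim N_p(\UU)=\dim N_p(\HH)$, and $\sG(\UU)\otimes\bQ\to\sG(\HH)\otimes\bQ$ is injective.

\smallskip
\emph{Step 2: if $c\in N_p(\UU)^{F=p}$ restricts to $c_1(L_\tau)$ for some $\tau\in\sG(\HH)$, then $c\in\Pic(\XX_\UU)\otimes\bQ_p$.} Extend $c$ to $M_p(\XX)^{F=p}$, apply $\lambda$, and restrict to the generic fibre over $T$. In the rest of this step we work over $k_1$. After multiplying $c$ and $\tau$ by an integer, we get compatible classes $c_\nu\in H^2_{\rm fppf}(X,\mu_{p^\nu})$ such that $\varepsilon^*c_\nu=0$ over $U'$ and $c_\nu=c_1(L_\tau)$ over $U'_h$.

A projective curve over a strictly henselian local ring has no torsion in its Brauer group (\cite[Theorem 1.8]{COP} together with \cite{Gabber}). So $c_\nu$ is the class of a line bundle \'etale locally on $S$. In particular $(c_\nu)$ has a degree in $\bZ_p$ on each component of each geometric fibre of $g$, and these degrees are locally constant in flat families. The total degree is $0$, since this is so over $U'_h$.

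At a generic point of $\Delta'$, every Galois invariant multidegree of total degree $0$ is that of a vertical $\bQ_p$-divisor, by Zariski's lemma. Subtract these divisors and multiply by an integer once more. Over $U'$ this only multiplies $c$ and $\tau$ by that integer. By the last condition imposed on $Z$, the $c_\nu$ now have degree $0$ on all components of all geometric fibres.

Every multidegree on a geometric fibre is realised by a line bundle \'etale locally on $S$, and $[p^\nu]$ is faithfully flat on $\sG$. Hence $c_\nu$ vanishes fppf locally on $S$. Moreover $R^1g_*\mu_{p^\nu}=\sG[p^\nu]$, because torsion line bundles have multidegree $0$. So the Leray spectral sequence attaches to $(c_\nu)$ a system
\[(P_\nu)\in\varprojlim_\nu H^1_{\rm fppf}(S,\sG[p^\nu]),\]
which over $U'_h$ is the Kummer class of $\pm\tau$. The generic point of $Y'$ lies in $U'_h$, so Lemma \ref{formal} applies. It gives an $m\geq1$ such that each $mP_\nu$ is a Kummer class over $K'$.

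On $X_{K'}$, the class $mc_\nu$ is therefore the sum of the class of a line bundle and of a class coming from $K'$. Since $\varepsilon^*c_\nu=0$, its image in $\Br(X_{K'})$ is zero. As $\Br(\XX_\UU)$ injects into $\Br(X_{K'})$, the sequence \eqref{kummer} shows that $\lambda(c)\in\Pic(\XX_\UU)\otimes\bQ_p$. Step 2 follows from the injectivity of $\lambda$.

\smallskip
\emph{Step 3: conclusion.} If the kernel of $N_p(\UU)\to N_p(\HH)$ were non-zero, it would contain a non-zero vector with $F=p$. By Step 2 with $\tau=0$, this vector would be a combination of divisor classes, contrary to the injectivity found in Step 1. So the map is injective, and it is bijective by equality of dimensions. Hence $c_1(L_\sigma)$ is the restriction of some $c\in N_p(\UU)^{F=p}$. By Step 2 again, $\sigma$ lies in the image of $\sG(\UU)\otimes\bQ_p$. So a multiple of $\sigma$ lies in the image of $\sG(\UU)$.
\end{proof}

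\subsection{End of proof}\label{end}
Let $k$ be arbitrary, and make the choices of \S\ref{setup} over $\bar k$. There is a dense open subset of $\cP_{\bar k}$ on which $h$ is smooth and admissible, satisfies Theorem \ref{deligne} for $\sV$, and is $r$-general for all primes $r\leq\max(\ell,p,[K':K])$. It contains a dense open subset $\cU$ defined over $k$.

Let $H\in\cU(k)$. Over $\bar k$, Proposition \ref{inj} applies, and $\Coker\varphi$ is torsion-free by \eqref{rgen} and Proposition \ref{large}. If $d\geq3$, then $\Theta_h=0$ by Theorem \ref{deligne}, so $\Coker\varphi$ is also torsion by Proposition \ref{rank}. Lemma \ref{descent} completes the proof. \qed

\section{Proof of Theorem \ref{finite}}
Make the choices of \S\ref{setup} over $\overline{\bF}_q$, with $U$ defined over $\bF_q$. For each prime $r$, almost all $h$ are $r$-general. So the first assertion follows from Proposition \ref{inj} and Lemma \ref{descent}. Assume from now on that $d\geq3$. As in \S\ref{end}, it suffices to show that almost all $h$ are admissible and satisfy the hypothesis of Proposition \ref{rank}. Cohomology is taken over $\overline{\bF}_q$.

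The sheaves $T_\ell\sA'$ and $\pi_*\bF_\ell$ are defined over some $U\otimes\bF_{q^a}$. Let $\sW$ and $\sW'$ be their direct images on $U$. Over $\bF_{q^a}$, these contain the original sheaves as direct summands, so we may check the hypothesis of Proposition \ref{rank} for $\sW_\bQ=\sW\otimes\bQ_\ell$. Put
\[\sL=\sW/\ell\oplus\sW',\qquad \sF=Rj_*\sL.\]
As $j$ is affine, $\sF[d]$ is perverse. Let $\Gamma\subset T^*B$ be the union of the singular support of $\sF$ and of the conormal varieties of the components of $\Delta$. It is a closed conical subset of dimension $d$ \cite{Beilinson}.

\subsection{Almost all sections are nearly transversal}
For a form $f$ of degree $e$, let $\Sigma_f$ be the set of closed points $x\in B$ with $f(x)=0$ and $df(x)\in\Gamma$. Here we view $f$ as a function near $x$, by means of a coordinate chosen once and for all for each $x$. Let $\mu_x(f)\leq\infty$ be the length at $x$ of the scheme $(df)^{-1}(\Gamma)$.

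\begin{lem}\label{sieve}
For each $\delta>0$ there is an integer $M$ such that, for large $e$, the following holds with probability at least $1-\delta$: every $x\in\Sigma_f$ satisfies $\deg x\leq M$ and $\mu_x(f)\leq M$.
\end{lem}

\begin{proof}
We adapt \cite[\S2]{Poonen}. At a point of degree $s\leq e/(d+1)$, the $1$-jet of $f$ is uniformly distributed. So $\Sigma_f$ contains a point of degree $s$ with probability at most $\#\Gamma(\bF_{q^s})\,q^{-s(d+1)}=O(q^{-s})$. The sum over $s>M_0$ is less than $\delta/3$ for a suitable $M_0$.

Call a closed point \emph{large} if its degree exceeds $e/(d+1)$. Cover $B$ by finitely many affine open subsets, on each of which $d$ of the affine coordinates, say $t_1,\dots,t_d$, are \'etale coordinates. Work on one of them, and let $\xi_1,\dots,\xi_d$ be the corresponding fibre coordinates on $T^*B$. We may choose $f$ in the form
\begin{equation}\label{decouple}
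f=f_0+\sum_{i=1}^d u_i^pt_i+u_0^p,\qquad\text{so that}\qquad \partial_if=\partial_if_0+u_i^p,
\end{equation}
where $f_0$ and the $u_i$ are independent random polynomials of degrees at most $e$ and $(e-1)/p$. Let $\Gamma_i\subset\Gamma$ be defined by $\xi_1=\partial_1f,\dots,\xi_i=\partial_if$. By B\'ezout's theorem it has $O(e^i)$ irreducible components.

Consider a component of $\Gamma_i$, with $i<d$, whose image in $B$ contains a large point $x$. If $\xi_{i+1}-\partial_{i+1}f$ vanishes on it, then $u_{i+1}(x)$ has a prescribed value. This has probability at most $q^{-\gamma e}$ for a constant $\gamma>0$ \cite[Lemma 2.5]{Poonen}. By induction, with probability $1-o(1)$, the components of $\Gamma_i$ whose image contains a large point have dimension at most $d-i$. For $i=d$ they are $O(e^d)$ points, and for a proportion $1-o(1)$ of the choices of $u_0$ the function $f$ vanishes at none of them. So $\Sigma_f$ contains a large point with probability $o(1)$.

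It remains to bound $\mu_x$ at each of the finitely many points of degree at most $M_0$. The condition $\mu_x(f)>M$ depends on a finite jet of $f$ at $x$. So it suffices to show that $\mu_x$ is finite almost everywhere for the Haar measure on $\widehat\sO_{B,x}$. Use \eqref{decouple} with $f_0$ and the $u_i$ random in $\widehat\sO_{B,x}$, and view $\Gamma_i$ in $\Spec\widehat\sO_{B,x}[\xi_1,\dots,\xi_d]$. Vanishing on a component which is not contained in the closed fibre confines $u_{i+1}$ to a coset of a non-maximal prime ideal, and such a coset has measure $0$. Almost surely, such components of $\Gamma_i$ therefore have codimension at least $d+i$. For $i=d$ there are none, since primes of height $2d$ lie in the closed fibre. Thus $\mu_x(f)<\infty$.
\end{proof}

Fix $\delta$ and $M$. In the rest of this section we consider only forms $f$ which satisfy the conclusion of Lemma \ref{sieve} and for which $h$ is smooth. Let $i\colon h\to B$ and $j_h\colon U_h\to h$ be the inclusions. By base change and purity, $i^!\sF(1)[2]=Rj_{h*}\sL$. The map
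\begin{equation}\label{bc}
i^*\sF\longrightarrow i^!\sF(1)[2]=Rj_{h*}\sL
\end{equation}
is an isomorphism outside $\Sigma_f$, since $i$ is transversal to the singular support there \cite[\S8]{Saito}.

\subsection{Almost all sections are admissible}
Apply \eqref{bc} in degree $0$ to the summand $\pi_*\bF_\ell$. It shows that $\pi^{-1}(h)$ and its normalisation have the same number of points over each geometric point of $h-\Sigma_f$. So the normalisation map is bijective there. Moreover, $h$ is transversal to $\Delta$ outside $\Sigma_f\cup Z$.

Almost all $h$ contain no positive-dimensional component of $Z$ \cite[Lemma 3.1]{CP}. As $d\geq3$, the set $\Sigma_f\cup(Z\cap h)$ then has codimension $\geq2$ in $h$. A general linear curve section $Y$ of $h$ over $\overline{\bF}_q$ avoids this set and is transversal to $\Delta$. Lemma \ref{unibranch}, applied to the normalisation of $\pi^{-1}(h)$, shows that $Y'$ is unibranch.

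\subsection{The first Betti number is bounded}\label{betti}
Let $x$ be a geometric point of $\Sigma_f$. It is an isolated characteristic point of the function $f$. Since $\sF[d]$ is perverse, the vanishing cycles $R\Phi_f(\sF)_x$ are concentrated in one degree. By the Milnor formula \cite[Theorem 5.9]{Saito}, their total dimension is, up to sign, the local intersection number of $df$ with the characteristic cycle of $\sF$. Their dimension is therefore $O(M)$.

The stalks of $\sF$ are bounded, so the nearby cycles $R\Psi_f(\sF)_x$ are bounded in terms of $M$. The same holds for $(i^!\sF)_x$, which is the fibre of $\sF_x\to R\Gamma(I,R\Psi_f(\sF)_x)$, where $I$ is the inertia group. Hence the cone of \eqref{bc} has bounded stalks and is supported at a bounded number of points.

On the other hand, $B-h$ is affine and $d\geq3$, so $H^1(h,i^*\sF)=H^1(B,\sF)$ by Artin's vanishing theorem. We conclude that
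\[\dim H^1(U_h,\sW_\bQ)\leq\dim H^1(U_h,\sL)\leq N\]
for an integer $N\geq1$ which depends on $M$, but not on $f$ or $e$.

\subsection{End of proof}
Choose a connected Galois \'etale cover of $U_{\overline{\bF}_q}$ which trivialises $\sW/\ell$ and kills the finite group $H^1(U,\sW/\ell)$. For almost all $h$ it remains connected over $U_h$ \cite[Theorem 1.6]{CP}. Restriction to $U_h$ is then bijective on $H^0$ and injective on $H^1$, with coefficients in $\sW/\ell$. In other words, the relative cohomology of $(U,U_h)$ vanishes in degrees $\leq1$. By d\'evissage the same holds for $\sW_\bQ$.

Let $V$ be $U$ or $U_h$. The sheaf $\sW_\bQ$ is pure of weight $-1$, so $H^1(V,\sW_\bQ)$ has integral weights $\geq0$ \cite[3.3.5]{WeilII}. Let $w(V)$ be the dimension of its part of weight $0$. We shall show that $w(U_h)=w(U)$ outside an event of probability $o(1)$. Then $\Theta_h$ has positive weights, and Proposition \ref{rank} applies. Since $\delta$ is arbitrary, this will prove the theorem.

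For $x\in U(\bF_{q^s})$, let $t(x)$ be $q^{-s/2}$ times the trace of Frobenius on the stalk of $\sW_\bQ^\vee$. This is a real number bounded in absolute value by the rank of $\sW$. Put
\[\theta_s(V)=q^{-s\dim V}\sum_{x\in V(\bF_{q^s})}t(x).\]
The groups $H^i_c(U_h,\sW_\bQ^\vee)$ are summands of the cohomology with compact supports of the hypersurface $f=0$ in a fixed abelian scheme over $U$. By \cite{KatzBetti}, applied to a fixed stratification of that scheme by affine schemes, the sum of their dimensions is $O(e^\kappa)$ for a constant $\kappa$. The trace formula and Poincar\'e duality now give
\begin{equation}\label{trace}
\theta_s(V)=a_s-q^{-s/2}\,b_s(V)+O(e^\kappa q^{-s}).
\end{equation}
Here $a_s$ comes from $H^0(V,\sW_\bQ)$, so it is the same for $U$ and $U_h$. The term $b_s(V)$ is the sum of the $s$-th powers of $w(V)$ complex numbers of absolute value $1$.

Let $2s\leq e$. Points defined over proper subfields of $\bF_{q^s}$ contribute $O(eq^{-s})$ to $\theta_s(U)$ and to $\theta_s(U_h)$, because $d-1\geq2$. There are $O(q^{sd}/s)$ closed points $x\in U$ of degree $s$, and the events $x\in h$ are pairwise independent of probability $q^{-s}$. Over all forms $f$, the contribution of these points to $\theta_s(U_h)$ thus has mean equal to their contribution to $\theta_s(U)$, and variance $O(sq^{-s(d-1)})=O(sq^{-2s})$. By Chebyshev's inequality it differs from its mean by at most $q^{-3s/4}$, outside an event of probability $O(sq^{-s/2})$. Outside that event, \eqref{trace} gives
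\begin{equation}\label{close}
b_s(U_h)-b_s(U)=O(q^{-s/4}+e^{\kappa+1}q^{-s/2}).
\end{equation}

By \S\ref{betti}, at most $2N$ complex numbers occur in $b_s(U)$ and $b_s(U_h)$. By Dirichlet's box principle there is an integer $R$, depending only on $N$, with the following property: for at least one of the values
\[s=\lfloor\sqrt e\rfloor,\ 2\lfloor\sqrt e\rfloor,\ \dots,\ R\lfloor\sqrt e\rfloor,\]
the $s$-th powers of all these numbers are within $1/(4N)$ of $1$. Outside an event of probability $o(1)$, the estimate \eqref{close} holds for all $R$ values of $s$. Hence $|w(U_h)-w(U)|\leq\frac12+o(1)$, and the two integers are equal. \qed

\section{Proof of Theorem \ref{surface}}
We work over $\bar k$, and choose a finitely generated field of definition $k_1$ for $\cU$ and the data of \S\ref{setup}. We take $k_1$ finite and separable over an infinite finitely generated subfield $k_0$ of $k$. After shrinking $\cU$, the spaces $\Theta_h$ are the stalks of a lisse sheaf $\Theta$ on $\cU_{k_1}$, by generic base change.

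\subsection{The generic section}
Let $h$ be the geometric generic hyperplane section. We show that no non-zero vector of $\Theta_h$ has a finite orbit under $\pi_1(\cU_{k_1})$. Consider the exact sequence
\[0\to H^1(h,j_{h*}\sV)\to H^1(U_h,\sV)\to\bigoplus_{y\in h\cap\Delta}\sV_{I_y}(-1),\]
where $I_y$ is the inertia group at $y$. Each term on the right is dual to the rational Tate module of a fibre of the N\'eron model of the dual of $A'_h$, so it has positive weights. A vector of $\Theta_h$ with finite orbit therefore lies in the image of $H^1(h,j_{h*}\sV)$. It is enough to show that this image is geometrically a sum of irreducible representations with infinite image, after extension of scalars to $\overline{\bQ}_\ell$.

The sheaf $\sV\otimes\overline{\bQ}_\ell$ is geometrically semi-simple, being pure. Let $\sV_0$ be an irreducible summand, and put $\sK=j_{!*}(\sV_0[2])[-2]$. Let $\mathcal I\subset B\times\cP$ be the incidence variety, with projections $p_1$ and $p_2$. The Radon transform is an equivalence on perverse sheaves modulo constant ones (\cite{Bry}, \cite[Chapter IV]{KW}). Together with the decomposition theorem \cite{BBD}, this shows that $Rp_{2*}p_1^*\sK[n+1]$ is the direct sum of a constant complex and a simple perverse sheaf. Accordingly
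\[H^1(h,j_{h*}\sV_0)=(\text{constant part})\oplus\sM,\]
with $\sM$ zero or irreducible. The constant part comes from $H^1(\mathcal I,p_1^*\sK)=H^1(B,\sK)$, so it maps to $0$ in $\Theta_h$. Suppose that $\sM\neq0$, so that the simple summand is the intermediate extension of $\sM[n]$. We must show that $\sM$ has infinite monodromy.

The singular locus of $p_2$ is the projectivised conormal bundle of $B$, which is irreducible of dimension $n-1$. The ordinary double points of fibres form an open subset of it, which is non-empty by hypothesis and quasi-finite over $\cP$. So the dual variety $B^\vee$ is a hypersurface, and the fibre over its generic point has an ordinary double point $x$ lying over $U$.

Restrict to the strict henselisation of $\cP$ at the generic point of $B^\vee$, and let $I$ be the inertia group. The vanishing cycles of $Rp_{2*}p_1^*\sK$ in degree $1$ are $\sM/\sM^I$. By proper base change, they are also the degree $1$ cohomology of the special fibre with coefficients in $R\Phi(p_1^*\sK)$. The point $x$ is isolated in the support of this complex. Since $\sK$ is lisse near $x$, it contributes a direct summand $\sV_{0,x}(-1)$ on which $I$ acts trivially \cite[XV, \S3]{SGA7}. Thus $(\sM/\sM^I)^I\neq0$. This is impossible if $I$ acts on $\sM$ through a finite group, which proves our assertion.

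\subsection{End of proof}
The monodromy group of $\Theta$ is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. As in \cite[\S10.6]{Serre}, Hilbert's irreducibility theorem gives a Zariski dense set of $H\in\cU(k_1)$ for which $\Gal(\bar k_1/k_1)$ maps onto this group. One can even take $H$ rational over $k_0$ \cite[Corollary 12.2.3 and Theorem 13.4.2]{FJ}. The Galois group of $k_1(H)$ also maps onto the monodromy group whenever $H$ is generic over $k_1$, that is, outside a countable union of proper closed subsets.

For all these $H$, Theorem \ref{deligne} and the previous subsection verify the hypothesis of Proposition \ref{rank}. So $\Coker\varphi$ is torsion over $\bar k$. It vanishes by Theorem \ref{main}(b), and we conclude by Lemma \ref{descent}. \qed

\section{Remarks}\label{remarks}

\subsection{The map $\varphi_0$ need not be an isomorphism}
Let $p>1$, and suppose that $B$ spans $\bP^n$. We use a variant of Moret-Bailly's families \cite{MB}. Let $C$ be the $(n+1)$-th power of a supersingular elliptic curve. Its Lie algebra has zero $p$-operation; identify it with $H^0(\bP^n,\sO(1))$. The kernel of $H^0(\bP^n,\sO(1))\otimes\sO_B\to\sO_B(1)$ is the Lie algebra of a subgroup scheme $G\subset C_B$ of height one. Put $A=C_K/G_K$.

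No non-zero linear form vanishes on $B$, so $G_K$ contains no non-trivial constant subgroup scheme, and $C$ is the trace of $A$. But over $h=B\cap H$, the group $G$ contains the constant subgroup $\alpha_p$ given by the equation of $H$. So $\varphi_0$ has a non-trivial kernel for every $H$.

Now take $B=\bP^n$, with $k$ separably closed and imperfect. Then $A(K)=C(k)$, because $A$ has a radicial isogeny to $C^{(p)}_K$ and all maps $\bP^n\to C^{(p)}$ are constant. On the other hand $A_h(E)$ contains $(C/\alpha_p)(k)$, whose quotient by $C(k)$ is $H^1(k,\alpha_p)=k/k^p\neq0$. So $\varphi$ is never surjective, and perfectness is needed in Theorem \ref{main}(c).

\subsection{Exceptional surfaces}
Let $k=\bar k$. Put $m=3$ in characteristic $0$, and $m=p+1$ otherwise. Let $W\subset\bP^3$ and $D\subset\bP^2$ be the Fermat surface and curve of degree $m$, and let $J_0$ be the Jacobian of $D$. All rational maps from $W$ to $J_0$ are constant.

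If $p>1$, every smooth plane section of $W$ has an equation $\sum a_{ij}x_ix_j^p=0$, so it is isomorphic to $D$ by Lang's theorem. Hence for $B=W$ and $A=(J_0)_K$, the map $\varphi$ is never surjective.

In every characteristic, the inverse image of a general line under the projection $W\to\bP^2$ from $(0:0:0:1)$ is isomorphic to $D$. Let $B=\bP^2$, and let $A$ be the Weil restriction of $J_0$ from $k(W)$ to $K$. Then $\varphi$ is not surjective for a general line. In characteristic $0$, the plane is therefore the only smooth surface for which the conclusion of Theorem \ref{surface} fails for some $A$.

\subsection{Surfaces over $\overline{\bF}_p$}
Let $k=\overline{\bF}_p$ with $p\geq5$. Let $B=\bP^1\times\bP^1\subset\bP^3$, with coordinates $t$ and $u$; its tangent plane sections have ordinary double points. Let $A$ be the elliptic curve
\[uy^2=x^3+tx+1.\]
The group $A(K)$ is killed by $2$, because $K(\sqrt u)$ is purely transcendental over $k(t)$. A general plane section is the graph of an automorphism of $\bP^1$. The minimal model of $A_h$ is then a K3 surface, with three fibres of type $\mathrm I_1$, one of type $\mathrm{III}^*$ and two of type $\mathrm I_0^*$. The zero section and the components of fibres span a lattice of rank $17$. The Picard number is even, by the Tate conjecture for elliptic K3 surfaces \cite{ASD}. So $A_h(E)$ has odd rank, and $\psi$ is not surjective for any $H$ in a dense open subset of $\cP$.

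\end{document}
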